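\documentclass[12pt]{amsart}

\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assump}{Assumption}[section]

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[Periodic dividends and capital injections: a short proof]
{On the optimality of periodic-classical barrier strategies for general L\'evy models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the bail-out dividend problem for a general L\'evy process with
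Poissonian dividend decision times. Mata, Noba and P\'erez proved that a
periodic-classical barrier strategy is optimal. We give an elementary proof of
their theorem, assuming only a finite first moment. The expected net present
value of every strategy is written as the mean of a quantity that the barrier
strategy maximises path by path. The proof identifies the optimal barrier as a
quantile of a maximal drawdown and gives a formula for the value function.

\medskip\noindent
AMS 2020 Subject Classifications: 60G51, 93E20, 91G80\\
\textbf{Keywords:} L\'evy processes, periodic dividends, capital injection,
drawdown, pathwise duality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns de Finetti's dividend problem with bail-outs. A company whose
surplus follows a L\'evy process pays dividends at the arrival times of an
independent Poisson process, and must be kept solvent at all times by capital
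injections, which cost $\beta>1$ per unit. The aim is to maximise the expected
net present value (NPV) of the dividends, net of this cost. Our purpose is to give
a short proof that it is optimal to pay the excess over a fixed level $a^*$ at
each opportunity and to inject as little as possible.

The two constraints were first treated for processes with one-sided jumps. For
dividends at random observation times, see Albrecher et al.\ \cite{ACT} and Noba et
al.\ \cite{NPYYa}. For bail-outs, see Avram et al.\ \cite{APP}. The combined problem
was solved by P\'erez and Yamazaki \cite{PY} in the spectrally positive case and by
Noba et al.\ \cite{NPYYb} in the spectrally negative case. Their solutions express
the NPV of a barrier strategy through scale functions and then check a variational
inequality.

For two-sided jumps, the result is due to Mata, Noba and P\'erez
\cite[Theorem 5.1]{MNP}, who built on the method of Noba \cite{Nob21}. They
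differentiate the NPV of a barrier strategy by perturbing the initial surplus,
select $a^*$ by smooth fit, and conclude with the It\^o--Meyer formula and a
verification lemma. They exclude driftless compound Poisson processes and impose a
smoothness hypothesis when the paths have unbounded variation. Noba \cite{Nob26} has
since given a second proof, which needs no such hypotheses, covers Markov additive
processes and renewal decision times, and describes all optimal strategies. It
first reduces the class of strategies, then applies dynamic programming between
dividend opportunities, and finally identifies the resulting barriers through
Laplace transforms of hitting times. These two papers are the closest to the
present one. We claim no greater generality than \cite{Nob26}; our contribution is
the proof.

The idea is as follows. Replace discounting by an independent exponential horizon
$\zeta$. Let $\sigma$ be the last decision time after which the \emph{uncontrolled}
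process falls by more than $a^*$ before $\zeta$. This is not a stopping time, and it
does not depend on the strategy. If we ignore ties for the moment, the definition of
$a^*$ says that each decision time occurring before $\zeta$ is at most $\sigma$ with
conditional probability $1/\beta$. So a strategy with cumulative dividends $L$ and
injections $R$ has NPV
\[
\beta\,\E_x\big[L(\sigma)-R(\zeta)\big].
\]
Solvency bounds $L(\sigma)-R(\zeta)$ by a functional of the uncontrolled path, and the
barrier strategy attains this bound on every path. No derivative, generator,
dynamic programming principle or fixed point is involved, and no result of
\cite{MNP} or \cite{Nob26} is used.

Several ideas are borrowed. Turning a control problem into a pathwise one by means
of an anticipating multiplier goes back to Davis and Burstein \cite{DB} and Rogers
\cite{Rog}; see Bank and de Feo \cite{BdF} for singular controls. Proving optimality
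directly from a first-order condition is in the spirit of Bank and Riedel \cite{BR}.
Our quantile condition has the form of the critical fractile of inventory theory
\cite{AHM}, and a related pair of inequalities, with strict and weak passage times,
appears in \cite{Nob26}. We have not found the use of $\sigma$, or the resulting
formula \eqref{eq:value} for the value function, in earlier work.

Section \ref{sec:prelim} sets up the problem and the barrier strategies. Section
\ref{sec:path} contains the pathwise bound. In Section \ref{sec:candidate} we recall
the threshold of \cite{MNP} and recognise it as a quantile, and in Section
\ref{sec:verification} we state and prove the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{The L\'evy process and the exponential horizon}
Let $X=(X(t):t\geq0)$ be a real L\'evy process with c\`adl\`ag paths, started at $x$
under $\p_x$, and write $\p=\p_0$ and $\E=\E_0$. Let $N$ be an independent Poisson
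process of rate $r>0$, with arrival times $T_1<T_2<\cdots$, and put $T_0=0$. The
filtration generated by $(X,N)$ is $(\cF_t)_{t\geq0}$. Our only assumption is the
following one, which is Assumption 2.1 of \cite{MNP}.

\begin{assump}\label{ass}
$\E[|X(1)|]<\infty$.
\end{assump}

Fix a discount rate $q>0$, and let $\zeta$ be exponential with rate $q$ and
independent of $(X,N)$. Assumption \ref{ass} is equivalent to
$m:=\E[\sup_{t\leq1}|X(t)|]<\infty$, by \cite[Theorem 25.18]{Sato}. Cutting $[0,\zeta]$
into unit intervals gives
\begin{equation}\label{eq:sup}
\E_x\Big[\sup_{t\leq\zeta}|X(t)|\Big]\leq|x|+m\sum_{k\geq0}e^{-qk}<\infty .
\end{equation}
For $t\leq\zeta$, define the future infimum and the future drawdown by
\[
I(t):=\inf_{s\in[t,\zeta]}X(s),\qquad D(t):=X(t)-I(t).
\]
For $i\geq0$, on $\{T_i\leq\zeta\}$, let
$\Theta_i:=\big(X(T_i+\cdot)-X(T_i),\,N(T_i+\cdot)-i,\,\zeta-T_i\big)$. The lack of
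memory of $\zeta$ and the strong Markov property of $(X,N)$ at $T_i$ give, for
measurable $f\geq0$,
\begin{equation}\label{eq:regen}
\E_x\big[f(\Theta_i)\,\Ind_{\{T_i\leq\zeta\}}\,\big|\,\cF_{T_i}\big]
=e^{-qT_i}\,\E[f(\Theta_0)].
\end{equation}

\subsection{The dividend problem with capital injection}
As in \cite{MNP}, a strategy is a pair $\pi=(L^\pi,R^\pi)$. The cumulative dividends are
\[
L^\pi(t)=\int_{[0,t]}\varrho^\pi(s)\,\diff N(s)=\sum_{i\geq1}\varrho^\pi(T_i)\Ind_{\{T_i\leq t\}},
\]
where $\varrho^\pi\geq0$ is c\`agl\`ad and adapted. The cumulative injections $R^\pi$
are non-decreasing, right-continuous and adapted, with $R^\pi(0-)=0$. For $x\geq0$, put
\begin{align*}
v^L_\pi(x)&:=\E_x\Big[\int_{[0,\infty)}e^{-qt}\,\diff L^\pi(t)\Big]=\E_x[L^\pi(\zeta)],\\
v^R_\pi(x)&:=\E_x\Big[\int_{[0,\infty)}e^{-qt}\,\diff R^\pi(t)\Big]=\E_x[R^\pi(\zeta)],
\end{align*}
where the second expressions follow from Tonelli's theorem. The strategy is
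\emph{admissible}, written $\pi\in\A$, if for all $x\geq0$ we have $v^R_\pi(x)<\infty$
and, $\p_x$-a.s.,
\begin{equation}\label{eq:solvent}
U^\pi(t):=X(t)-L^\pi(t)+R^\pi(t)\geq0,\qquad t\geq0 .
\end{equation}
In that case $v^L_\pi(x)$ is also finite, by \eqref{eq:sup} and \eqref{eq:solvent}. Given
$\beta>1$, the NPV and the value function are
\[
v_\pi(x):=v^L_\pi(x)-\beta v^R_\pi(x),\qquad v(x):=\sup_{\pi\in\A}v_\pi(x),\qquad x\geq0 .
\]

\subsection{Periodic-classical barrier strategies}
For $a\geq0$, the strategy $\pi^{0,a}=(L^a,R^a)$ reflects the surplus $U^a=X-L^a+R^a$ at
$0$, and pays its excess over $a$ at each $T_i$, $i\geq1$. Formally, start from $\eta=0$
and $L^a(0)=R^a(0)=0$, and let
\begin{align*}
\tilde R(t)&:=R^a(\eta)\vee\Big(L^a(\eta)-\inf_{u\in[\eta,t]}X(u)\Big),\qquad t\geq\eta,\\
\eta'&:=\inf\{T_i>\eta:X(T_i)-L^a(\eta)+\tilde R(T_i)>a\}.
\end{align*}
Set $R^a=\tilde R$ on $[\eta,\eta']$ and $L^a=L^a(\eta)$ on $[\eta,\eta')$. If
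$\eta'<\infty$, set $L^a(\eta')=X(\eta')+R^a(\eta')-a$ and repeat with $\eta'$ in place of
$\eta$. By construction $U^a\geq0$, and the following two properties hold.
\begin{itemize}
\item[(B1)] If $s\leq t$ and no dividend is paid in $(s,t)$, then
$R^a(t)=R^a(s)\vee\big(L^a(s)-\inf_{u\in[s,t]}X(u)\big)$.
\item[(B2)] For $i\geq1$ we have $U^a(T_i)\leq a$, with equality if a dividend is paid at $T_i$.
\end{itemize}
Since $L^a(s)-I(s)-R^a(s)=D(s)-U^a(s)$, property (B1) implies that, if $s\leq t\leq\zeta$ and
no dividend is paid in $(s,t)$, then
\begin{equation}\label{eq:step}
R^a(t)-R^a(s)\leq\big(D(s)-U^a(s)\big)^+ .
\end{equation}

\begin{remark}\label{rem:adm}
We have $\pi^{0,a}\in\A$, by an estimate similar to that in \cite[Remark 2.1]{MNP}.
By independence, $X$ is a.s.\ continuous at every $T_i$, and hence so is $R^a$. Thus
$L^a$ has the required form, with $\varrho(t)=(U^a(t-)-a)^+$. Applying \eqref{eq:step} on
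each interval $[T_i,T_{i+1}\wedge\zeta]$, and then \eqref{eq:regen} and \eqref{eq:sup}, we get
\[
\E_x[R^a(\zeta)]\leq\sum_{i\geq0}\E_x[D(T_i);T_i\leq\zeta]
=\E[D(0)]\sum_{i\geq0}\Big(\frac{r}{r+q}\Big)^i<\infty .
\]
\end{remark}

\section{Behaviour of the controls after the last large drawdown}\label{sec:path}

Fix $a\geq0$. With $i$ ranging over $1,2,\dots$ and $\max\emptyset=0$, define
\[
\sigma_a:=\max\{T_i\leq\zeta:D(T_i)>a\},\qquad
\bar\sigma_a:=\max\{T_i\leq\zeta:D(T_i)\geq a\}.
\]
Two versions are needed only to deal with ties. Each $\sigma\in\{\sigma_a,\bar\sigma_a\}$
satisfies
\begin{equation}\label{eq:sigma}
D(\sigma)\geq a\ \text{ if }\sigma>0,\qquad\text{and}\qquad
D(T_i)\leq a\ \text{ if }\sigma<T_i\leq\zeta .
\end{equation}
Put $G(t):=I(t)$ for $0<t\leq\zeta$, and $G(0):=I(0)\wedge0$.

\begin{proposition}\label{prop:path}
Let $x\geq0$ and $\sigma\in\{\sigma_a,\bar\sigma_a\}$. Every $\pi\in\A$ satisfies
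\begin{equation}\label{eq:path}
L^\pi(\sigma)-R^\pi(\zeta)\leq G(\sigma)\qquad\p_x\text{-a.s.},
\end{equation}
and equality holds for $\pi=\pi^{0,a}$.
\end{proposition}

\begin{proof}
For $t\in[\sigma,\zeta]$, monotonicity of the controls and \eqref{eq:solvent} give
\[
L^\pi(\sigma)-R^\pi(\zeta)\leq L^\pi(t)-R^\pi(t)\leq X(t).
\]
If $\sigma=0$, the left-hand side is also at most $0$, because $L^\pi(0)=0$. This proves
\eqref{eq:path}.

Now consider $\pi^{0,a}$. Let $S_1<\dots<S_n$, $n\geq0$, be its dividend times in
$(\sigma,\zeta]$, and let $S_{n+1}=\zeta$. For $1\leq k\leq n$ we have
$D(S_k)\leq a=U^a(S_k)$ by \eqref{eq:sigma} and (B2), so $R^a(S_{k+1})=R^a(S_k)$ by
\eqref{eq:step}. Therefore
\begin{equation}\label{eq:first}
R^a(\zeta)=R^a(S_1)\leq R^a(\sigma)+\big(D(\sigma)-U^a(\sigma)\big)^+,
\end{equation}
again by \eqref{eq:step}. If $\sigma>0$, then $D(\sigma)\geq a\geq U^a(\sigma)$ by
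\eqref{eq:sigma} and (B2), so the right-hand side of \eqref{eq:first} equals
\[
R^a(\sigma)+D(\sigma)-U^a(\sigma)=L^a(\sigma)-I(\sigma).
\]
If $\sigma=0$, then $L^a(0)=R^a(0)=0$ and $U^a(0)=X(0)$, so it equals $(-I(0))^+=-G(0)$.
In both cases $R^a(\zeta)\leq L^a(\sigma)-G(\sigma)$, which is the reverse of
\eqref{eq:path}.
\end{proof}

\section{The candidate threshold as a quantile}\label{sec:candidate}

Lowering $X$ to $a\geq0$ at each arrival time at which it is above $a$, with no
injections, produces the process
\[
Y^a(t):=X(t)-\max_{i\geq1:\,T_i\leq t}\big(X(T_i)-a\big)^+,\qquad t\geq0,
\]
which is denoted by $U^a_r$ in \cite{MNP}. Let $\kappa^a:=\inf\{t\geq0:Y^a(t)<0\}$. The
threshold chosen in \cite[Section 4]{MNP} is
\begin{equation}\label{eq:astar}
a^*:=\inf\big\{a\geq0:\beta\,\E_a\big[e^{-q\kappa^a}\big]\leq1\big\}.
\end{equation}
We express it in terms of the maximal drawdown measured from the times $T_i$,
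\[
M:=\max\{D(T_i):i\geq0,\ T_i\leq\zeta\}\in[0,\infty).
\]
This is a function of $\Theta_0$, so its law does not depend on the starting point.

\begin{lemma}\label{lem:quantile}
We have $\E_a[e^{-q\kappa^a}]=\p(M>a)$ for all $a\geq0$. Consequently $a^*<\infty$ and
\begin{equation}\label{eq:quantile}
\p(M>a^*)\leq\frac1\beta\leq\p(M\geq a^*).
\end{equation}
\end{lemma}

\begin{proof}
Under $\p_a$ we have $X(T_0)=a$, so
$Y^a(t)=a-\max_{i\geq0:\,T_i\leq t}\big(X(T_i)-X(t)\big)$. Hence
$\inf_{t\leq\zeta}Y^a(t)=a-M$, and
\[
\{\kappa^a<\zeta\}\subset\{M>a\}\subset\{\kappa^a\leq\zeta\}.
\]
Both outer events have probability $\E_a[e^{-q\kappa^a}]$, which proves the identity.
Since $a\mapsto\p(M>a)$ is right-continuous and decreases to $0$, we obtain $a^*<\infty$
and the first inequality in \eqref{eq:quantile}. The second is trivial if $a^*=0$.
Otherwise it follows by letting $a\uparrow a^*$ in $\p(M>a)>1/\beta$.
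\end{proof}

\section{Verification of optimality}\label{sec:verification}

By \eqref{eq:quantile}, we may fix $\theta\in[0,1]$ such that
\begin{equation}\label{eq:theta}
\theta\,\p(M>a^*)+(1-\theta)\,\p(M\geq a^*)=\frac1\beta .
\end{equation}
The first assertion below is Theorem 5.1 of \cite{MNP}, without its Assumptions 2.2
and 2.3.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the strategy $\pi^{0,a^*}$ with $a^*$ given by
\eqref{eq:astar} is optimal: $v(x)=v_{\pi^{0,a^*}}(x)$ for all $x\geq0$. Moreover,
\begin{equation}\label{eq:value}
v(x)=\beta\,\E_x\big[\theta\,G(\sigma_{a^*})+(1-\theta)\,G(\bar\sigma_{a^*})\big].
\end{equation}
\end{theorem}

One more lemma is needed. It says that counting dividends only up to $\sigma_a$ or
$\bar\sigma_a$ multiplies their mean by a factor that is the same for all strategies.

\begin{lemma}\label{lem:mean}
For $a\geq0$, $x\geq0$ and $\pi\in\A$,
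\[
\E_x[L^\pi(\sigma_a)]=\p(M>a)\,v^L_\pi(x),\qquad
\E_x[L^\pi(\bar\sigma_a)]=\p(M\geq a)\,v^L_\pi(x).
\]
\end{lemma}

\begin{proof}
Let $i\geq1$. On $\{T_i\leq\zeta\}$, the variable
$M_i:=\max\{D(T_j):j\geq i,\ T_j\leq\zeta\}$ is the same function of $\Theta_i$ as $M$ is of
$\Theta_0$. By the definition of $\sigma_a$, we have
$\{T_i\leq\sigma_a\}=\{T_i\leq\zeta,\ M_i>a\}$. Thus \eqref{eq:regen} gives
\[
\p_x(T_i\leq\sigma_a\mid\cF_{T_i})=e^{-qT_i}\,\p(M>a).
\]
Since $\varrho^\pi(T_i)$ is non-negative and $\cF_{T_i}$-measurable,
\begin{align*}
\E_x[L^\pi(\sigma_a)]&=\sum_{i\geq1}\E_x\big[\varrho^\pi(T_i);T_i\leq\sigma_a\big]\\
&=\p(M>a)\sum_{i\geq1}\E_x\big[e^{-qT_i}\varrho^\pi(T_i)\big]=\p(M>a)\,v^L_\pi(x).
\end{align*}
For $\bar\sigma_a$, replace ``$>a$'' by ``$\geq a$'' throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\geq0$ and $\pi\in\A$. By Lemma \ref{lem:mean}, \eqref{eq:theta} and
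$v^R_\pi(x)=\E_x[R^\pi(\zeta)]$,
\[
v_\pi(x)=\beta\,\E_x\Big[\theta\big(L^\pi(\sigma_{a^*})-R^\pi(\zeta)\big)
+(1-\theta)\big(L^\pi(\bar\sigma_{a^*})-R^\pi(\zeta)\big)\Big].
\]
By Proposition \ref{prop:path}, this is at most the right-hand side of \eqref{eq:value},
which is finite by \eqref{eq:sup} and does not depend on $\pi$. By the same proposition,
equality holds for $\pi^{0,a^*}$, which is admissible by Remark \ref{rem:adm}.
\end{proof}

\begin{remark}
The proof uses $a^*$ only through \eqref{eq:quantile}, so every $(1-1/\beta)$-quantile
of $M$ is an optimal barrier. The concavity of $v$, which is a step in the proof in
\cite{MNP}, is here a consequence of \eqref{eq:value}. Indeed, adding $x$ to a path
started at $0$ leaves $\sigma_{a^*}$ and $\bar\sigma_{a^*}$ unchanged, while each $G(t)$ is a
concave function of $x$ with slopes in $[0,1]$. Hence $v$ is concave with slopes in
$[0,\beta]$.
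\end{remark}

\end{document}
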